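\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Second-Order Secrecy Capacity Region of the Degraded Vector Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-antenna transmitter sends confidential messages to $K$ receivers over a Gaussian channel while an eavesdropper listens. The secrecy capacity region is known when the error probability $\epsilon$ and the leakage $\delta$ vanish. We study fixed $\epsilon$ and $\delta$, with leakage measured in total variation. For arbitrary channel matrices we prove an exponential strong converse: the region is unchanged whenever $\epsilon+\delta<1$. For strictly degraded channels we determine the exact $\sqrt n$ term at every boundary point with positive rates, for any number of users and antennas and for all $\epsilon$ and $\delta$. It is attained by a random choice among three secret superposition codes. The case $K=1$ closes the gap between the known second-order bounds for the Gaussian wire-tap channel. The converse shows that the information densities of every nearly optimal code are bounded by those of a Gaussian superposition code.
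\end{abstract}

\section{Introduction}
A secrecy capacity region describes codes that are arbitrarily long, reliable and secure. It does not say whether a fixed tolerance for errors and leakage buys more rate, or how much rate is lost at blocklength $n$. We address these questions for multiple-input multiple-output (MIMO) broadcasting.

The wire-tap channel is due to Wyner \cite{Wy}. Its secrecy capacity was found for general discrete channels in \cite{CK} and for scalar Gaussian channels in \cite{LH}. Building on the channel enhancement of Weingarten et al.\ \cite{WSS}, Bagherikaram, Motahari and Khandani \cite{BMK} characterized the secrecy capacity region of the degraded vector Gaussian broadcast channel with two users; see also \cite{LLPS}. The degradedness assumption was removed in \cite{BMK2} and, for any number of users, by Ekrem and Ulukus \cite{EU}. The converses in all these works are weak converses.

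Strong converses are known for single-user discrete wire-tap channels \cite{HTW,TW}. Without secrecy, they are known for discrete broadcast channels \cite{KK} and for the scalar Gaussian broadcast channel \cite{FT}. For the scalar Gaussian wire-tap channel with one user, Yang, Schaefer and Poor \cite{YSP} placed the coefficient of $\sqrt n$ between
\begin{equation}\label{ysp}
\sigma_1\Phi^{-1}(\epsilon)+\sigma_2\Phi^{-1}(\delta)\qquad\text{and}\qquad\sigma_3\Phi^{-1}(\epsilon+\delta),
\end{equation}
where the $\sigma_i$ are channel constants and $\Phi$ is the normal distribution function. To our knowledge this gap has remained open; see \cite{LB} for a recent account. Very recently, Tan \cite{Tan} found the second-order region of the two-user scalar Gaussian broadcast channel without an eavesdropper.

In this paper we strengthen the theorems of \cite{BMK,EU} in two ways. Theorem~\ref{strong} is an exponential strong converse in the full generality of \cite{EU}. Theorem~\ref{main}, the main result, gives the exact second-order region of the channel of \cite{BMK} with $K$ users, provided that the noise covariances are strictly ordered and all rates are positive. It shows that the lower bound in (\ref{ysp}) is tight for small leakage, and that in general a convex hull must be taken. Its proof also extends the average-error formula of \cite{Tan} to many users and antennas.

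Several of our tools come from earlier work. Gaussian concentration of information densities was used in \cite{PV,FT}, conditioning on a good event in \cite{TW}, and a reduction of a strong converse to a weak one in \cite{KK}. The crossing property of the minimum mean-square error (MMSE) comes from \cite{GWSV,EU}, and it was applied to first-order optimal codes in \cite{BSPS}. Controlling a posterior covariance by the decay of the MMSE is the basic device of stochastic localization \cite{EM}. The closest work is \cite{Tan}, which also extracts cloud centers from an auxiliary Gaussian observation by Gaussian functional inequalities. It then applies the strong functional representation lemma. We instead follow all the information densities along one path of channels, which lets us treat the eavesdropper, stochastic encoders and several matrix-valued layers together.

Section II contains the model and the preliminaries. Section III proves the strong converse. Section IV describes nearly optimal inputs, and Section V derives the second-order region. Section VI concludes.

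\section{Preliminaries}
Over a block of length $n$, the Secure Gaussian MIMO Broadcast Channel (SGMBC) has input $X\in\mathbb R^{t\times n}$ and outputs
\[
Y_k=H_kX+\Xi_k,\qquad k=1,\dots,K+1 .
\]
The eavesdropper observes $Z=Y_{K+1}$. The noises are centered, jointly Gaussian, independent of the messages and the input, and i.i.d.\ over columns. A column of $\Xi_k$ has covariance $N_k\succ0$, and cross-covariance $N_{kl}$ with the same column of $\Xi_l$. We put $J_k=N_k^{-1}$.

As in \cite{BMK}, the channel is a Secure Aligned Degraded Broadcast Channel (SADBC) if every $H_k=I$ and $N_1\preceq\dots\preceq N_{K+1}$. We call it \emph{strict} if $N_1\prec\dots\prec N_{K+1}$.

Logarithms are natural, $|\cdot|$ is the determinant, $\langle A,B\rangle=\tr AB^T$, and $\|\cdot\|$ is the corresponding norm. Vectors are compared coordinatewise. The constants $c,C>0$ do not depend on $n$ or on the code.

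\begin{defi}
Fix $S\succ0$. A code has independent uniform messages $W_k\in\{1,\dots,M_k\}$, a stochastic encoder that maps $W=(W_1,\dots,W_K)$ to an input with $XX^T\preceq nS$, and decoders $\hat W_k(Y_k)$. Its error probability and leakage are
\[
\epsilon=\PP(\hat W\neq W),\qquad\delta=d_{\rm TV}(P_{WZ},P_WP_Z),
\]
where $d_{\rm TV}(P,Q)=\sup_A|P(A)-Q(A)|$.
\end{defi}

As usual for nonvanishing error, the constraint is imposed on each codeword. Otherwise power could be saved on a fraction of the messages and spent on the others.

\begin{defi}
A \emph{chain} is a sequence $\bS=(S_0,\dots,S_K)$ with $0=S_0\preceq S_1\preceq\dots\preceq S_K=S$. Put $c_{j,k}=\frac12\log|I+H_kS_jH_k^TJ_k|$ and, for $1\le k\le K$,
\[
r_k(\bS)=c_{k,k}-c_{k-1,k},\qquad z_k(\bS)=c_{K,K+1}-c_{k-1,K+1}.
\]
For $b\in\mathbb R^K$ let $(\partial b)_k=b_k-b_{k+1}$, where $b_{K+1}=0$. The Gaussian rate vector of the chain is $R^G(\bS)=r(\bS)-\partial z(\bS)$.
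\end{defi}

Let $\cC$ be the usual secrecy capacity region. It is the closure of the set of rates achievable with $\epsilon\to0$ and $I(W;Z)/n\to0$ under the weaker constraint $\E XX^T\preceq nS$.

\begin{thm}[Ekrem and Ulukus \cite{EU}]\label{first}
The region $\cC$ is the closed convex hull of the sets $\{R:0\le R\le R^G(\bS)\}$, over all numberings of the legitimate receivers and all $0=S_0\preceq\dots\preceq S_K\preceq S$. For a SADBC it is the union of these sets over all chains, with the given numbering.
\end{thm}

Write $\omega=(W,X)$ and $W_{>j}=(W_{j+1},\dots,W_K)$. For a Gaussian channel output $Y$ and a function $V$ of $W$, let
\[
\imath(X;Y|V)=\log\frac{p(Y|X)}{p(Y|V)} .
\]
The other information densities are differences of these. For example, $\imath(W_k;Y|V)=\imath(X;Y|V)-\imath(X;Y|V,W_k)$.

We use two standard facts about a standard Gaussian vector $G$ \cite{BLM}. The first is the Poincar\'e inequality ${\rm Var}f(G)\le\E\|\nabla f(G)\|^2$. The second is the bound $\PP(|f(G)-\E f(G)|>x)\le2e^{-x^2/2}$ for $1$-Lipschitz $f$.

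\begin{lem}\label{basic}
Consider any code, and let $\imath=\imath(X;Y|V)$.
\begin{enumerate}
\item[(a)] $0\le\E[\imath|\omega]\le Cn$, and $\PP(|\imath-\E[\imath|\omega]|>x\mid\omega)\le2e^{-x^2/(Cn)}$.
\item[(b)] Let $F$ be an event determined by $\omega$, with $\PP(F)=e^{-\lambda}$. Mark by $F$ the quantities computed under $\PP(\cdot|F)$. Then
\[
0\le\E^F(\imath-\imath^F)\le\lambda,\qquad\E^F|\imath-\imath^F|\le\lambda+2 .
\]
\item[(c)] For $\gamma>0$, and $V$ either constant or equal to $W_{>k}$,
\[
\PP\big(\hat W_k=W_k,\ \imath(W_k;Y_k|V)<\log M_k-\gamma\big)\le e^{-\gamma},\qquad
\PP\big(\max_k\imath(W_{\ge k};Z)>\gamma\big)\le\delta+Ke^{-\gamma}.
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) Whiten the noise, so that $Y=HX+G$. The conditional mean is the divergence of a Gaussian law from a mixture of its translates. It is at most $Cn$ by convexity, since $\|X\|^2\le n\tr S$. The gradient of $\imath$ in $G$ is $H(X-\E[X|V,Y])$, which has norm at most $C\sqrt n$.

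(b) We have $\imath-\imath^F=\log[p^F(Y|V)/p(Y|V)]$. Its mean under $\PP^F$ is a conditional divergence, which is at most $D(P^F_{VY}\|P_{VY})\le\lambda$. The negative part of a log-likelihood ratio has mean at most $1$.

(c) On the first event, $p(y|v,w_k)<M_ke^{-\gamma}p(y|v)$. Integrate this over the disjoint decoding sets. For the second bound, each event $\{\imath(W_{\ge k};Z)>\gamma\}$ has probability at most $e^{-\gamma}$ under $P_WP_Z$.
\end{IEEEproof}

\section{The Strong Converse for The SGMBC}
In this section the channel matrices are arbitrary. We turn a code with $\epsilon+\delta<1$ into a reliable and secure code of almost the same rate. The first step is the random binning argument of \cite{YAG}.

\begin{lem}\label{bin}
Let $(W_1,\dots,W_K,X)$ have any joint law with finite-valued $W_k$ and $\E XX^T\preceq nS$. Put
\[
\rho_k=\tfrac1n\big[H(W_k|W_{>k},Z)-H(W_k|Y_k)\big]^+ .
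\]
There are codes with $\epsilon,\delta\to0$ whose rates tend to $\rho$. In particular, $\rho\in\cC$.
\end{lem}

\begin{IEEEproof}
Take $\ell\to\infty$ independent copies and a small $\xi>0$. For each $k$ with $\rho_k>0$, bin $W_k^\ell$ at random into a message index and an auxiliary index. Their rates per copy are $n\rho_k-2\xi$ and $H(W_k|Y_k)+\xi$. The following three properties hold up to an error that vanishes on average over the binnings.

First, by the Slepian--Wolf theorem, receiver $k$ recovers $W_k^\ell$ from $Y_k^\ell$ and its auxiliary index. Second, the two rates sum to less than $H(W_k|W_{>k},Z)$. By the leftover hash lemma, the two indices are therefore uniform and independent of $(W_{>k}^\ell,Z^\ell)$ in total variation. Hence all the indices are jointly uniform and independent of $Z^\ell$. Third, by the law of large numbers, the Gram matrix of $X^\ell$ is at most $(1+\xi)\ell nS$.

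By averaging, fix binnings and values of the auxiliary indices given which all three properties persist. Encode by drawing $X^\ell$ from its conditional law given the indices. Send $0$ if the Gram bound fails or the conditional law is undefined, and append $\lceil\xi\ell n\rceil$ zero columns. Then let $\xi\to0$. By continuity of conditional entropy, $\delta\to0$ makes the leaked information sublinear in the blocklength, so $\rho\in\cC$.
\end{IEEEproof}

\begin{thm}\label{strong}
For every SGMBC there is a constant $C$ such that every code with $\epsilon+\delta<1$ satisfies
\[
\left(\Big[\frac{\log M_k}{n}-C\sqrt{\frac\Lambda n}-C\frac\Lambda n\Big]^+\right)_{k=1}^K\in\cC,
\qquad\Lambda=\log\frac2{1-\epsilon-\delta}.
\]
Consequently, the capacity region equals $\cC$ for all fixed tolerances $\epsilon,\delta>0$ with $\epsilon+\delta<1$. Codes whose rates stay at a positive distance from $\cC$ have $\epsilon+\delta\ge1-2e^{-cn}$.
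\end{thm}

\begin{IEEEproof}
Let $\kappa=1-\epsilon-\delta$ and $\gamma=\log(4K/\kappa)$. By Lemma~\ref{basic}(c), the event
\[
\imath(W;Z)\le\gamma,\qquad\imath(W_k;Y_k)\ge\log M_k-\gamma\quad\text{for all }k
\]
has probability at least $\kappa/2$. Let $F$ be the set of $\omega$ given which it has probability at least $\kappa/4$. Then $\PP(F)\ge\kappa/4$. By Lemma~\ref{basic}(a), for $\omega\in F$ the conditional means of these densities satisfy the same inequalities up to $C\sqrt{n\Lambda}$. Lemma~\ref{basic}(b) now gives
\[
I^F(W;Z)\le C\sqrt{n\Lambda}+C\Lambda,\qquad I^F(W_k;Y_k)\ge\log M_k-C\sqrt{n\Lambda}-C\Lambda .
\]
Since $P_W$ is a product law, $I^F(W_k;W_{>k})\le D(P_W^F\|P_W)\le\log(4/\kappa)$. Moreover,
\[
H^F(W_k|W_{>k},Z)-H^F(W_k|Y_k)\ge I^F(W_k;Y_k)-I^F(W_k;W_{>k})-I^F(W;Z).
\]
Lemma~\ref{bin}, applied to $\PP^F$, proves the bound. For achievability under our stronger requirements, apply Lemma~\ref{bin} to the codes that define $\cC$ and use Fano's inequality.
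\end{IEEEproof}

The threshold $1$ is sharp. If $1-\epsilon<p<\delta$, the transmitter may use an ordinary broadcast code with probability $p$ and stay silent otherwise. This achieves the whole capacity region without secrecy.

\section{Nearly Optimal Inputs of The SADBC}
From now on the channel is a strict SADBC. We first join its receivers by a path of channels. Put $\tau_k=K+1-k$, and let $J(s)$, $0\le s\le K$, interpolate linearly between the values $J(\tau_k)=J_k$. Thus $s=0$ is the eavesdropper, and $\dot J\succeq cI$. Let
\[
Y(s)=J(s)X+\Gamma(s),
\]
where $\Gamma$ is an independent, centered, continuous Gaussian process with independent increments, and the columns of $\Gamma(s)$ are independent with covariance $J(s)$. Given $X$, the observation $Y(\tau_k)$ has the law of $J_kY_k$. Also, $Y(s)$ is a sufficient statistic for the path up to time $s$.

Let $\E XX^T\preceq nS$, and let $V_0,\dots,V_K$ be side information such that $V_j$ is a function of $V_{j-1}$. For a code we take $V_j=W_{>j}$. Define
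\begin{gather*}
m_j(s)=\E[X|V_j,Y(s)],\qquad E_j(s)=\tfrac1n\E(X-m_j(s))(X-m_j(s))^T,\\
\imath_j(s)=\imath(X;Y(s)|V_j),\qquad I_j(s)=\E\,\imath_j(s).
\end{gather*}
The I-MMSE formula \cite{PaV} states that $\dot I_j=\frac n2\tr(\dot JE_j)$.

Let $\Sigma_j(s)$ be the covariance of $X$ given $(V_j,Y(s))$, as an operator on $\mathbb R^{t\times n}$. Matrices of size $t\times t$ act on this space by left multiplication, and $\Tr$ is the operator trace. Omitting the argument $s$, we have
\[
\imath_j=\langle X,Y\rangle-\tfrac12\langle X,JX\rangle-\log\int e^{\langle x,Y\rangle-\frac12\langle x,Jx\rangle}P(dx|V_j).
\]
So the gradient of $\imath_j$ in $Y$ is $X-m_j$, and the Jacobian of $m_j$ is $\Sigma_j$. For bounded $X$, It\^o's formula gives $dm_j=\Sigma_j(dY-\dot Jm_j\,ds)$ and the standard identities (cf.\ \cite{VW,EM})
\begin{align}
d\imath_j&=\langle X-m_j,d\Gamma\rangle+\tfrac12\langle X-m_j,\dot J(X-m_j)\rangle\,ds,\label{ito}\\
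n\tr\dot E_j&=-\E\Tr(\Sigma_j\dot J\Sigma_j).\label{decay}
\end{align}

The MMSE matrix of a Gaussian input with covariance $B$ is
\[
g_B(s)=(I+BJ)^{-1}B=J^{-1}-J^{-1}(B+J^{-1})^{-1}J^{-1}.
\]
The map $B\mapsto g_B(s)$ is an order isomorphism from $\{B\succeq0\}$ onto $\{0\preceq E\prec J^{-1}\}$, and $\dot g_B=-g_B\dot Jg_B$.

For $s<s'$ put $D=J(s')-J(s)$ and $T=(I+BJ(s'))^{-1}(I+BJ(s))$. Both $T$ and $T^{-1}$ are uniformly bounded for $0\preceq B\preceq S$. We call
\[
m'=m_j(s)+g_B(s')\big(Y(s')-Y(s)-Dm_j(s)\big)
\]
the \emph{linear update} from $s$ to $s'$. Since $T=I-g_B(s')D$ and $Tg_B(s)=g_B(s')$,
\begin{align}
X-m'&=T(X-m_j(s))-g_B(s')(\Gamma(s')-\Gamma(s)),\label{u1}\\
g_B(s')&=Tg_B(s)T^T+g_B(s')Dg_B(s').\label{u2}
\end{align}
The orthogonality principle then yields
\begin{equation}\label{u3}
T\big(E_j(s)-g_B(s)\big)T^T-\big(E_j(s')-g_B(s')\big)=\tfrac1n\E(m'-m_j(s'))(m'-m_j(s'))^T\succeq0 .
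\end{equation}

We now attach a chain to the input. Let $\hat S_0=0$ and $\hat S_K=S$. For $0<j<K$, define $\hat S_j$ by $g_{\hat S_j}(\tau_{j+1})=E_j(\tau_{j+1})$. This is possible, and gives $\hat S_j\preceq S$, because linear estimation shows that $E_j\preceq g_S$. Put
\[
\Delta_j=E_j-g_{\hat S_j},\qquad G_j(s)=\tfrac n2\log|I+\hat S_jJ(s)|,\qquad f_j=I_j-G_j,\qquad h_j=f_j(\tau_{j+1}).
\]
For weights $0=\mu_0<\mu_1<\dots<\mu_K$, put $\nu_k=\mu_k-\mu_{k-1}$ and
\[
\Psi_\mu=\sum_{k=1}^K\mu_k\big[I_k(\tau_k)-I_{k-1}(\tau_k)\big]-\sum_{k=1}^K\nu_k\big[I_K(0)-I_{k-1}(0)\big].
\]
When $V_j=W_{>j}$, the two brackets are $I(W_k;Y_k|W_{>k})$ and $I(W_{\ge k};Z)$. The next lemma is a block form of the converse of \cite{EU} in which the remainder is kept.

\begin{lem}\label{deficit}
The sequence $\hat\bS$ is a chain. We have $\Delta_j(s)\succeq0$ for $s<\tau_{j+1}$ and $\Delta_j(s)\preceq0$ for $s>\tau_{j+1}$, and hence $f_j\le h_j$. Moreover,
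\begin{equation}\label{def}
\Psi_\mu\le n\,\mu\cdot R^G(\hat\bS)-cn\sum_{j=0}^K\int_0^{\tau_{\max(j,1)}}\|\Delta_j(s)\|\,ds,
\end{equation}
where $c$ may depend on $\mu$.
\end{lem}

\begin{IEEEproof}
Clearly $\Delta_0\succeq0$ and $\Delta_K\preceq0$. For the other $j$, the signs follow from (\ref{u3}) and $\Delta_j(\tau_{j+1})=0$. Since $\dot f_j=\frac n2\tr(\dot J\Delta_j)$, we get $f_j\le h_j$. For $2\le j\le K$,
\[
g_{\hat S_{j-1}}(\tau_j)=E_{j-1}(\tau_j)\preceq E_j(\tau_j)\preceq g_{\hat S_j}(\tau_j),
\]
so $\hat\bS$ is a chain. Substitute $I_j=G_j+f_j$ in $\Psi_\mu$. The identities $\mu\cdot\partial z=\nu\cdot z$ and $\sum_k\mu_k(h_k-h_{k-1})=\sum_k\nu_k(h_K-h_{k-1})$ give
\[
\Psi_\mu=n\,\mu\cdot R^G(\hat\bS)-\sum_k\mu_k[h_k-f_k(\tau_k)]-\sum_k\nu_k[h_{k-1}-f_{k-1}(0)].
\]
Each bracket is an integral of $|\dot f_j|$, and $|\dot f_j|\ge cn\|\Delta_j\|$ because $\Delta_j$ is semidefinite. The intervals of integration cover those in (\ref{def}).
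\end{IEEEproof}

Fix a boundary point $R^*$ of $\cC$ with all coordinates positive. Fix also a supporting normal $\mu\ne0$, so that $\mu\cdot R\le\mu\cdot R^*$ on $\cC$.

\begin{lem}\label{unique}
Every such normal satisfies $0<\mu_1<\dots<\mu_K$. Exactly one chain $\bS^*$ maximizes $\mu\cdot R^G$. It satisfies $R^G(\bS^*)=R^*$ and $S_k^*\ne S_{k-1}^*$ for all $k$.
\end{lem}

\begin{IEEEproof}
Any coordinate of $R^*$ can be decreased within $\cC$, so $\mu\ge0$. By Theorem~\ref{first}, there is a chain with $R^*\le R^G(\bS^*)$, and it is a maximizer. The formula
\[
R_k^G(\bS)=\tfrac12\int_0^{\tau_k}\tr\dot J(g_{S_k}-g_{S_{k-1}})\,ds
\]
shows that $S_k^*\neq S_{k-1}^*$. If $\mu_k=0<\mu_{k+1}$, replacing $S_k^*$ by $S_{k-1}^*$ increases the objective. If $\mu_k>0$ and $\mu_k\ge\mu_{k+1}$, replacing $S_k^*$ by $S_{k+1}^*$ increases it. This proves the ordering of $\mu$, and hence $R^*=R^G(\bS^*)$.

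Suppose that $\bS'$ and $\bS''$ are maximizers. Choose one of them by a fair coin, and let $X$ be a sum of $K$ independent Gaussian layers whose covariances are its increments. Let $V_j$ consist of the coin and the layers above $j$. Then $\Psi_\mu=n\mu\cdot R^*$, so $\Delta_j=0$ on $[0,1]$ by (\ref{def}). Thus $g'=g_{S_j'}$, $g''=g_{S_j''}$ and their average all solve $\dot g=-g\dot Jg$ there. This forces $(g'-g'')\dot J(g'-g'')=0$, so $S_j'=S_j''$.
\end{IEEEproof}

Next we describe the fluctuations of a superposition code. Given a chain and matrices $d_0,\dots,d_K\in\mathbb R^{t\times n}$, put $P_{jk}=(S_j+N_k)^{-1}$ and
\begin{equation}\label{Theta}
\Theta_{j,k}=\langle P_{jk}d_j,\Xi_k\rangle-\tfrac12\tr\big[(J_k-P_{jk})(\Xi_k\Xi_k^T-nN_k)\big].
\end{equation}

\begin{defi}\label{limit}
With $P_{jk}$ computed from $\bS^*$, let $(\theta_{j,k})$ be centered and jointly Gaussian with
\[
{\rm Cov}(\theta_{i,k},\theta_{j,l})=\tr\big[P_{ik}S^*_{\min(i,j)}P_{jl}N_{lk}\big]+\tfrac12\tr\big[(J_k-P_{ik})N_{kl}(J_l-P_{jl})N_{lk}\big].
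\]
The Gaussian vectors $\alpha,\beta\in\mathbb R^K$ are given by
\[
\alpha_k=\theta_{k,k}-\theta_{k-1,k},\qquad\beta_k=\theta_{K,K+1}-\theta_{k-1,K+1}.
\]
\end{defi}

For $i<j$, the variance of $\theta_{j,k}-\theta_{i,k}$ is $\tr A-\frac12\tr A^2$, where $A=N_k^{1/2}(P_{ik}-P_{jk})N_k^{1/2}$. Since $0\preceq A\prec I$ and $A\neq0$, every coordinate of $\alpha$ and $\beta$ has positive variance.

Suppose that the chain in (\ref{Theta}) tends to $\bS^*$, that the $d_j$ are independent of the noise, and that $d_id_j^T/n\to S^*_{\min(i,j)}$ in probability. Then
\begin{equation}\label{clt}
(\Theta_{j,k}/\sqrt n)_{j,k}\longrightarrow(\theta_{j,k})_{j,k}\quad\text{in distribution.}
\end{equation}
To see this, condition on the $d_j$ and rotate $\mathbb R^n$ so that they vanish outside the first $(K+1)t$ columns. The rotation preserves the noise law and each $\Xi_k\Xi_k^T$. The linear terms are Gaussian and depend only on those columns. The quadratic terms are, up to $O_P(1)$, i.i.d.\ sums over the other columns. The two parts give the two terms of the covariance.

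The following theorem is the core of the converse. Put $\eta=n^{-1/3}$ and $\mathcal S_n=\{0,\eta\}\cup\{\tau_k-\eta,\tau_k:1\le k\le K\}$.

\begin{thm}\label{struct}
Consider a sequence of laws of $\omega=(W,X)$ with $XX^T\preceq nS$, where the messages need not be uniform or independent. Take $V_j=W_{>j}$, and assume that
\begin{enumerate}
\item[(i)] $\Psi_\mu\ge n\mu\cdot R^*-O(\sqrt n)$;
\item[(ii)] $\E[\imath_j(s)|\omega]=I_j(s)+o_P(\sqrt n)$ for all $j$ and all $s\in\mathcal S_n$.
\end{enumerate}
Then there are random vectors $\alpha^{(n)}\to\alpha$ and $\beta^{(n)}\to\beta$, in distribution, such that for all $k$
\begin{align}
\imath(W_k;Y_k|W_{>k})&\le nr_k(\hat\bS)+h_k-h_{k-1}+\sqrt n\,\alpha_k^{(n)},\label{bob}\\
\imath(W_{\ge k};Z)&\ge nz_k(\hat\bS)+h_K-h_{k-1}+\sqrt n\,\beta_k^{(n)}.\label{eve}
\end{align}
\end{thm}

\begin{IEEEproof}
For random $t\times t$ matrices, write $A\approx A'$ if $\E\|A-A'\|=O(n^{3/4})$. When $j$ is fixed, write $B=\hat S_j$ and $g=g_B$.

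\emph{Step 1: The MMSE is nearly Gaussian.}
By (i) and (\ref{def}), each integral in (\ref{def}) is $O(n^{-1/2})$, and $\mu\cdot R^G(\hat\bS)\to\mu\cdot R^*$. Compactness and Lemma~\ref{unique} give $\hat\bS\to\bS^*$.

By (\ref{u3}) and the signs in Lemma~\ref{deficit}, we have $\|\Delta_j(s)\|\le C\|\Delta_j(s')\|$ whenever $s$ lies between $s'$ and $\tau_{j+1}$. Averaging over $s'$ gives $\|\Delta_j\|=O(n^{-1/2})$ uniformly on $[\frac14,\frac34]$. It also gives $\|\Delta_j(s)\|=O(n^{-1/2}/\eta)=o(1)$ at the points
\begin{equation}\label{pts}
s=\tau_{j+1},\qquad s=\eta\ \ (\text{if }j<K),\qquad s=\tau_j-\eta\ \ (\text{if }j\ge1).
\end{equation}

\emph{Step 2: Construction of cloud centers.}
From (\ref{decay}) and $\dot g=-g\dot Jg$,
\[
\E\Tr\big[(\Sigma_j-g)\dot J(\Sigma_j-g)\big]=-n\tr\dot\Delta_j-2n\tr(\Delta_j\dot Jg).
\]
Integrate over $[\frac14,\frac34]$ and sum over $j$. By Step 1, there is a time $s^\circ$ in this interval at which, in Hilbert--Schmidt norm,
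\begin{equation}\label{hs}
\E\|\Sigma_j-g_{\hat S_j}\|^2=O(\sqrt n)\qquad\text{for all }j.
\end{equation}
In the rest of this step everything is evaluated at $s^\circ$. Define
\[
\tilde u_j=(I+\hat S_jJ)m_j-\hat S_jY,\qquad u_j=\E[\tilde u_j|\omega],\qquad d_j=X-u_j .
\]
Then $\|d_j\|\le C\sqrt n$ and
\begin{equation}\label{res}
(I+\hat S_jJ)(X-m_j)=X-\tilde u_j-\hat S_j\Gamma .
\end{equation}
The Jacobian of $\tilde u_j$ in $Y$ is $(I+\hat S_jJ)(\Sigma_j-g_{\hat S_j})$. The Poincar\'e inequality, applied given $\omega$, therefore yields
\begin{equation}\label{center}
\E\|\tilde u_j-u_j\|^2=O(\sqrt n).
\end{equation}

Let $U\in\mathbb R^{t\times n}$ be a function of $V_j$ and of the observation path up to $s^\circ$, with $\E\|U\|^2=O(n)$. Given these data, each entry of $(X-m_j)U^T$ has second moment at most $\|\Sigma_j\|_{\rm op}\|U\|^2$. By (\ref{hs}), $\E\|\Sigma_j\|_{\rm op}=O(n^{1/4})$. The Cauchy--Schwarz inequality gives
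\begin{equation}\label{orth}
(X-m_j)U^T\approx0 .
\end{equation}
For $k\ge j$ we may take $U=Y-J\tilde u_k$. Since $d_j$ and $d_k$ are independent of $\Gamma$, equations (\ref{res})--(\ref{orth}) give
\[
0\approx(d_j-\hat S_j\Gamma)(Jd_k+\Gamma)^T\approx d_jd_k^TJ-n\hat S_jJ .
\]
Hence
\begin{equation}\label{gram}
d_jd_k^T\approx n\hat S_j\qquad(j\le k).
\end{equation}

\emph{Step 3: Fluctuations at the points (\ref{pts}).}
Fix $j$, and put
\[
e(s)=(I+BJ(s))^{-1}(d_j-B\Gamma(s)),\qquad v(s)=X-m_j(s)-e(s).
\]
By (\ref{gram}), $e(s)e(s)^T\approx ng(s)$ uniformly in $s$. By (\ref{res}) and (\ref{center}), $\E\|v(s^\circ)\|^2=O(\sqrt n)$.

For $s<s'$ we have $e(s')=Te(s)-g(s')(\Gamma(s')-\Gamma(s))$. So (\ref{u1}) and (\ref{u3}) give
\[
\E\|v(s')-Tv(s)\|^2=\E\|m'-m_j(s')\|^2\le Cn\big(\|\Delta_j(s)\|+\|\Delta_j(s')\|\big).
\]
Taking one of the two times to be $s^\circ$, we get $\E\|v(s)\|^2=o(n)$ at the points (\ref{pts}). Now define
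\[
\Theta_j(s)=\langle(I+BJ(s))^{-1}d_j,\Gamma(s)\rangle-\tfrac12\tr\big[g(s)\big(\Gamma(s)\Gamma(s)^T-nJ(s)\big)\big].
\]
Given $\omega$, this has mean zero, and its gradient in $\Gamma(s)$ is $e(s)$. Thus $\imath_j(s)-\Theta_j(s)$ has gradient $v(s)$. The Poincar\'e inequality and (ii) show that
\begin{equation}\label{inner}
\imath_j(s)=G_j(s)+f_j(s)+\Theta_j(s)+o_P(\sqrt n)\qquad\text{at the points (\ref{pts}).}
\end{equation}

We also need the times $\tau_j$ and $0$. These are decoding thresholds, where the MMSE can change abruptly and (\ref{inner}) can fail. The next two steps prove the one-sided bounds that suffice.

\emph{Step 4: The threshold of receiver $j$.}
Let $j\ge1$, $s'=\tau_j$ and $s=s'-\eta>s^\circ$. Put $Y^+=Y(s')-Y(s)$. By sufficiency,
\[
\imath_j(s')-\imath_j(s)=\log\frac{p(Y^+|X)}{p(Y^+\mid V_j,\text{ path up to }s)} .
\]
The estimator $\tilde m=(I+BJ(s))^{-1}(\tilde u_j+BY(s))$ is a function of the data in the denominator. Replace that denominator by the density of $Y^+$ under the input $\tilde m$. The ratio of the new denominator to the old one has mean $1$. By Markov's inequality, with probability at least $1-1/n$,
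\[
\imath_j(s')-\imath_j(s)\le\langle X-\tilde m,\Gamma(s')-\Gamma(s)\rangle+\tfrac12\langle X-\tilde m,D(X-\tilde m)\rangle+\log n .
\]
The first term is $O_P(\sqrt{n\eta})$. By (\ref{center}), $(X-\tilde m)(X-\tilde m)^T\approx e(s)e(s)^T\approx ng(s)$. Hence the second term is $G_j(s')-G_j(s)+O(n\eta^2)+O_P(\eta n^{3/4})$. Therefore
\begin{equation}\label{top}
\imath_j(\tau_j)-G_j(\tau_j)\le\imath_j(\tau_j-\eta)-G_j(\tau_j-\eta)+o_P(\sqrt n).
\end{equation}

\emph{Step 5: The threshold of the eavesdropper.}
Let $j<K$ and $0\le s\le\eta$. Let $m'$ be the linear update from $s$ to $s^\circ$, and put $U=m_j(s^\circ)-m'$. Using first (\ref{u1}) and then (\ref{orth}), we obtain
\begin{align*}
(X-m')(X-m')^T&\approx T(X-m_j(s))(X-m_j(s))^TT^T+ng(s^\circ)Dg(s^\circ),\\
(X-m')(X-m')^T&\approx ng(s^\circ)+UU^T .
\end{align*}
Comparing these and using (\ref{u2}) gives, uniformly in $s$,
\[
(X-m_j(s))(X-m_j(s))^T\approx ng(s)+(T^{-1}U)(T^{-1}U)^T .
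\]
The last term is positive semidefinite. Integrate (\ref{ito}) over $[0,\eta]$. The stochastic integral is $O_P(\sqrt{n\eta})$, and the drift is at least $G_j(\eta)-G_j(0)-O_P(\eta n^{3/4})$. Therefore
\begin{equation}\label{bottom}
\imath_j(0)-G_j(0)\le\imath_j(\eta)-G_j(\eta)+o_P(\sqrt n).
\end{equation}

\emph{Step 6: Conclusion.}
If $|s-s'|=\eta$, then, given $\omega$, the difference $\Theta_j(s)-\Theta_j(s')$ is a sum over the columns of independent centered terms. Their total variance is $O(n\eta)$. Combining this with (\ref{inner})--(\ref{bottom}) and $f_j\le h_j$, we obtain
\begin{equation}\label{all}
\imath_j(s)\le G_j(s)+h_j+\Theta_j(s)+o_P(\sqrt n)
\end{equation}
for $s=\tau_j$ (if $j\ge1$) and for $s=0$ (if $j<K$). For $s=\tau_{j+1}$, (\ref{all}) holds with equality.

Each of these statements involves only one pair $(\omega,\Gamma(\tau_k))$. It therefore remains true with $J_k\Xi_k$ in place of $\Gamma(\tau_k)$. This substitution turns $\Theta_j(\tau_k)$ into the variable $\Theta_{j,k}$ of (\ref{Theta}) for the chain $\hat\bS$, and it gives
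\[
\imath(W_k;Y_k|W_{>k})=\imath_k(\tau_k)-\imath_{k-1}(\tau_k),\qquad\imath(W_{\ge k};Z)=\imath_K(0)-\imath_{k-1}(0).
\]
Apply the equality case of (\ref{all}) to $\imath_{k-1}(\tau_k)$ and $\imath_K(0)$, and the inequality to the other two terms. Then (\ref{gram}) and (\ref{clt}) prove (\ref{bob}) and (\ref{eve}).
\end{IEEEproof}

\section{The Second-Order Capacity Region of The SADBC}
Let $\cT$ be the tangent cone of $\cC$ at $R^*$, that is, the closure of $\{\lambda(R-R^*):\lambda\ge0,\ R\in\cC\}$.

\begin{defi}
For $L\in\mathbb R^K$, let $\cE(L)$ be the set of $(\epsilon,\delta)\in[0,1]^2$ for which some sequence of codes satisfies
\[
\liminf_{n\to\infty}\frac{\log M_k-nR_k^*}{\sqrt n}\ge L_k\ \text{ for all }k,\qquad\limsup_{n\to\infty}\epsilon_n\le\epsilon,\qquad\limsup_{n\to\infty}\delta_n\le\delta .
\]
Let $\cE^G(L)$ be the set of $(\epsilon,\delta)\in[0,1]^2$ for which there are $a,b\in\mathbb R^K$ with
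\begin{equation}\label{EG}
L-a+\partial b\in\cT,\qquad\PP(\alpha\ge a)\ge1-\epsilon,\qquad\PP(\beta\le b)\ge1-\delta,
\end{equation}
where $\alpha$ and $\beta$ are the Gaussian vectors of Definition~\ref{limit}.
\end{defi}

The second-order capacity region for given tolerances is $\{L:(\epsilon,\delta)\in\cE(L)\}$. At a smooth boundary point, the first condition in (\ref{EG}) reads $\mu\cdot L\le\mu\cdot a-\nu\cdot b$. The following theorem covers corner points as well.

\begin{thm}\label{main}
Consider a strict SADBC with any $K$ and $t$, and a boundary point $R^*$ of $\cC$ with positive coordinates. For every $L\in\mathbb R^K$, the set $\cE(L)$ is the closed convex hull of $\cE^G(L)$.
\end{thm}

\begin{IEEEproof}
\emph{Converse.}
Take codes with $\log M_k\ge nR_k^*+\sqrt nL_k-o(\sqrt n)$. Partition the values of $\omega$ into classes according to the integer parts of the numbers $\E[\imath_j(s)|\omega]$, for $0\le j\le K$ and $s\in\mathcal S_n$. By Lemma~\ref{basic}(a), there are at most $n^C$ classes. Call a class \emph{large} if its probability is at least $n^{-C-1}$. The other classes have total probability at most $1/n$.

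For a class $F$, define
\[
p_F=\PP^F\big(\exists k:\imath(W_k;Y_k|W_{>k})<\log M_k-\log n\big),\qquad
q_F=\PP^F\big(\exists k:\imath(W_{\ge k};Z)>\log n\big).
\]
Lemma~\ref{basic}(c) gives
\[
\epsilon_n\ge\sum_F\PP(F)p_F-K/n,\qquad\delta_n\ge\sum_F\PP(F)q_F-K/n .
\]
The closed convex hull of $\cE^G(L)$ is upward closed in $[0,1]^2$. So it suffices to show that the distance from $(p_F,q_F)$ to $\cE^G(L)$ tends to zero, uniformly over large classes.

Suppose instead that, along a subsequence, some large classes $F$ stay at distance at least $\xi>0$. The closure of $\cE^G(L)$ contains $(1,0)$ and $(0,1)$: take $a=L+\partial b$, and let either $b\to+\infty$ or $a\to-\infty$ in all coordinates. Hence $p_F,q_F\le1-\xi$.

We check that the laws $\PP^F$ satisfy the hypotheses of Theorem~\ref{struct}. By Lemma~\ref{basic}(b), $\E^F|\imath_j(s)-\imath_j^F(s)|=O(\log n)$. For $s\in\mathcal S_n$, the number $\E[\imath_j(s)|\omega]$ varies by at most $1$ on $F$. This proves (ii). Together with Lemma~\ref{basic}(a), it also gives $\E^F|\imath_j(s)-I_j^F(s)|=O(\sqrt n)$. Since $p_F,q_F\le1-\xi$, Markov's inequality yields
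\[
I^F(W_k;Y_k|W_{>k})\ge nR_k^*-O(\sqrt n),\qquad I^F(W_{\ge k};Z)\le O(\sqrt n).
\]
This proves (i).

Let $\hat\bS$ and $h_j$ be computed under $\PP^F$. Define $a$ and $b$, which depend on $n$, by
\[
\sqrt n\,a_k=nR_k^*+\sqrt nL_k-nr_k(\hat\bS)-h_k+h_{k-1},\qquad
\sqrt n\,b_k=h_{k-1}-h_K-nz_k(\hat\bS).
\]
The unknown constants $h_j$ cancel in the combination
\[
L-a+\partial b=\sqrt n\,\big(R^G(\hat\bS)-R^*\big)\in\cT .
\]
The vectors $\alpha$ and $\beta$ have continuous marginals, so convergence to them in distribution is uniform over translated orthants. Thus (\ref{bob}) and (\ref{eve}) give
\[
1-p_F\le\PP(\alpha\ge a)+o(1),\qquad1-q_F\le\PP(\beta\le b)+o(1).
\]
So $(p_F,q_F)$ approaches $\cE^G(L)$, which is a contradiction.

\emph{Achievability.}
We combine the secret superposition scheme of \cite{BMK} with a matrix form of spherical superposition coding (cf.\ \cite{ST,Tan}). Fix $a,b$ with $L-a+\partial b\in\cT$. By convexity of $\cC$ and Theorem~\ref{first}, there are chains $\bS=\bS^{(n)}$ with
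\[
R^G(\bS)\ge R^*+(L-a+\partial b)/\sqrt n-o(n^{-1/2}).
\]
They converge to $\bS^*$ by Lemma~\ref{unique}. Choose the numbers of messages and of dummy indices as
\[
M_k=\big\lceil e^{nR_k^*+\sqrt nL_k-\zeta_n}\big\rceil,\qquad M_k'=\big\lceil e^{n(\partial z(\bS))_k+\sqrt n(\partial b)_k}\big\rceil .
\]
Both grow exponentially. For any sufficiently large $\zeta_n=o(\sqrt n)$, we have $\log(M_kM_k')\le nr_k(\bS)+\sqrt na_k$.

Build a random tree whose layers, starting below the root, are numbered $K,K-1,\dots,1$. Each node just above layer $k$ has $M_kM_k'$ children. Each child independently receives a uniformly random matrix $Q_k\in\mathbb R^{t\times n}$ whose rows are orthonormal and orthogonal to those of its ancestors. The messages and uniform dummy indices select a path. Along this path put
\[
d_j=\sqrt n\sum_{k\le j}(S_k-S_{k-1})^{1/2}Q_k,\qquad X=d_K .
\]
Then $d_id_j^T=nS_{\min(i,j)}$, and in particular $XX^T=nS$. In the rest of the proof, densities refer to the law of a single random path. We claim that
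\begin{equation}\label{ach}
\imath(X;Y_k|Q_{>j})=nc_{j,k}+\Theta_{j,k}+O_P(1).
\end{equation}

Replace $p(Y_k|Q_{>j})$ by the Gaussian density with mean $X-d_j$ and independent columns of covariance $S_j+N_k$. Direct expansion then gives (\ref{ach}) with no error term. As in Lemma~\ref{basic}(b), it remains to show that the true density has divergence $O(1)$ from this Gaussian one.

Let $A$ be a $jt\times n$ standard Gaussian matrix. Project its rows onto the orthogonal complement of the rows of $Q_{>j}$, and call the result $A'$. Given $Q_{>j}$, the stack of $Q_1,\dots,Q_j$ has the law of $Q=(A'A'^T)^{-1/2}A'$. We have
\[
\E\|A-A'\|^2=O(1),\qquad\E\|A'-\sqrt nQ\|^2\le\tfrac1n\E\|A'A'^T-nI\|^2=O(1).
\]
Thus $d_j$ can be coupled, at mean-square distance $O(1)$, to a matrix with independent $\mathcal N(0,S_j)$ columns. After the noise is added, convexity bounds the divergence by a constant times this distance. This proves (\ref{ach}).

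Receiver $k$ decodes the layers $l=K,\dots,k$ in turn. In layer $l$ it looks for the unique child with $\imath(Q_l;Y_k|Q_{>l})>\log(nM_lM_l')$. Some wrong child of the true parent passes with probability at most $1/n$. For $l>k$, the true child passes with probability tending to one, because strictness gives $c_{l,k}-c_{l-1,k}>r_l$ at $\bS^*$. By (\ref{ach}) and (\ref{clt}), the mean error probability is at most $1-\PP(\alpha\ge a)+o(1)$.

For the leakage we use soft covering (cf.\ \cite{Cu}). Let $\mathcal A$ be the set of pairs of a path and an output $y$ of the eavesdropper such that
\[
p(y|Q_{\ge k})/p(y)\le M_k'\cdots M_K'/n\qquad\text{for all }k .
\]
By (\ref{ach}) and (\ref{clt}), $\PP(\mathcal A)\to\PP(\beta\le b)$. Fix the messages $w$ and an output $y$, and average $\mathbf 1_{\mathcal A}\,p(y|X)/p(y)$ over the dummy indices.

Two paths that differ in layer $K$ give independent terms. The pairs of paths whose last common node lies in layer $k$ form a fraction at most $1/(M_k'\cdots M_K')$ of all pairs. For such a pair, the expected product of the two terms is at most
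\[
\E\Big[\mathbf 1_{\mathcal A}\frac{p(y|X)}{p(y)}\,\frac{p(y|Q_{\ge k})}{p(y)}\Big]\le\frac{M_k'\cdots M_K'}n .
\]
So the average has variance at most $K/n$. Integrating over $y$ and adding the contribution of $\mathcal A^c$ gives
\[
\E\,d_{\rm TV}(P_{Z|W=w},p)\le\PP(\mathcal A^c)+\tfrac12\sqrt{K/n}.
\]
The same argument for the whole tree, with $M_kM_k'$ in place of $M_k'$, gives $\E\,d_{\rm TV}(P_Z,p)\to0$, since $R_K^*>0$. Hence the mean leakage is at most $1-\PP(\beta\le b)+o(1)$.

Finally, take a convex combination of points of $\cE^G(L)$ and mix the corresponding ensembles, using a common $\zeta_n$. By Carath\'eodory's theorem, the pair of mean error and mean leakage is a convex combination of the pairs of three fixed codebooks. The encoder draws one of the three with these weights, independently of $W$. It announces the choice by a repetition code of length $\lceil n^{1/4}\rceil$, which has vanishing error and does not affect $L$. By convexity of $d_{\rm TV}$, the leakage is at most the weighted average of the three leakages. So the convex hull of $\cE^G(L)$ lies in $\cE(L)$, and $\cE(L)$ is closed by a diagonal argument.
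\end{IEEEproof}

We now specialize to one user. Let $M^*(n,\epsilon,\delta)$ be the largest message size with error at most $\epsilon$ and leakage at most $\delta$. Let $R^*$ be the secrecy capacity, let $\varphi=\Phi'$, and put $\sigma_k^2=\frac12\tr[I-(I+SJ_k)^{-2}]$ for $k=1,2$. Note that $\sigma_1>\sigma_2$.

\begin{cor}
Let $K=1$ and $0<\epsilon,\delta<\frac12$, and suppose that
\begin{equation}\label{cond}
\delta+\epsilon\,\frac{\sigma_1\varphi(\Phi^{-1}(\delta))}{\sigma_2\varphi(\Phi^{-1}(\epsilon))}<1 .
\end{equation}
This holds for all $\epsilon<\frac12$ once $\delta$ is small enough. Then
\[
\log M^*(n,\epsilon,\delta)=nR^*+\sqrt n\big(\sigma_1\Phi^{-1}(\epsilon)+\sigma_2\Phi^{-1}(\delta)\big)+o(\sqrt n).
\]
If the left side of (\ref{cond}) exceeds $1$, a strictly larger coefficient of $\sqrt n$ is achievable.
\end{cor}

\begin{IEEEproof}
Here $\cT=(-\infty,0]$. So $\cE^G(L)$ is the region above the curve $\{(\Phi(x),\Phi(y)):\sigma_1x+\sigma_2y=L\}$, which joins $(0,1)$ to $(1,0)$. Choose $L$ so that the curve passes through $(\epsilon,\delta)$. Every smaller coefficient is achievable with error below $\epsilon$ and leakage below $\delta$.

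The slope of the curve is $-\sigma_1\varphi(y)/(\sigma_2\varphi(x))$. The logarithm of its absolute value has derivative $x+y\sigma_1/\sigma_2$ with respect to $x$. This derivative is decreasing in $x$, and it is negative at $(\epsilon,\delta)$. Thus the curve is first concave and then strictly convex, and $(\epsilon,\delta)$ lies on the convex part.

The left side of (\ref{cond}) is the vertical intercept of the tangent at $(\epsilon,\delta)$. If it is less than $1$, the whole curve lies on or above the tangent. The curve for any $L'>L$, including its endpoints, then lies strictly above the tangent, so $(\epsilon,\delta)\notin\cE(L')$. If the intercept exceeds $1$, a chord from $(0,1)$ to the curve passes strictly below $(\epsilon,\delta)$, and this persists for some $L'>L$. The assertion about small $\delta$ holds because $\Phi/\varphi$ is bounded on $(-\infty,0]$.
\end{IEEEproof}

\begin{cor}
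Remove the eavesdropper, and let $R^*$ be a boundary point of the ordinary capacity region with positive coordinates. The least asymptotic error probability at second-order rate $L$ is
\[
\inf\{1-\PP(\alpha\ge a):L-a\in\cT\}.
\]
\end{cor}

\begin{IEEEproof}
Put $J_{K+1}=0$, so that $z=0$ and $\beta=0$. The description of $\cC$ by chains holds by \cite{WSS}. Section IV needs the inverse of $J(s)$ only for $s\ge\frac14$, so it remains valid. In the converse, $h_K=0$ and $h_{k-1}\ge f_{k-1}(0)=0$, and hence $b\ge0$. Thus $\mu\cdot\partial b=\nu\cdot b\ge0$ for every supporting normal. Since $\cT$ is the polar cone of these normals, $L-a+\partial b\in\cT$ implies $L-a\in\cT$. The bound on $p_F$ is unchanged. For achievability, take every $M_k'=1$.
\end{IEEEproof}

For $t=1$ and $K=2$, this is the average-error formula of Tan \cite{Tan}.

\section{Conclusion}
We have shown that the secrecy capacity region of every Gaussian MIMO broadcast channel with an external eavesdropper obeys an exponential strong converse, with the sharp threshold $\epsilon+\delta=1$. For strictly degraded channels we have found the exact second-order region at all boundary points with positive rates. Secret superposition coding remains optimal at this scale, once the encoder may choose at random among three codebooks. For channels that are not strictly degraded, Theorem~\ref{strong} gives an $O(n^{-1/2})$ outer bound, but the exact second-order term remains open.

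\end{document}
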